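# A short proof that small squares contain large Riemann–Roch spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a $k$-dimensional space that contains $1$ and generates a function field of genus $g$ over an algebraically closed field. Tanısalı and Wessel conjectured that if $\dim S^2\le 3k-4$, then $S^2$ contains a Riemann–Roch space of dimension at least $2k+g-1$. Their main theorem is the case where $S$ has codimension at most $k/2+1$ in a Riemann–Roch space. We give a short proof that needs no restriction on the codimension. It proves their theorem and their full conjecture, in every characteristic.

## 1. Introduction

Throughout, $K$ is an algebraically closed field and dimensions are taken over $K$. For a subspace $S$ of an extension field of $K$, let $S^2$ be the span of the products of two elements of $S$. We write $L(A)$ for the Riemann–Roch space of a divisor $A$, and $\ell(A)$ for its dimension.

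### Previous results

Freiman's $3k-4$ theorem says that a set $A$ of $k$ integers with $|A+A|\le 3k-4$ lies in a short arithmetic progression. Its function field analogue was conjectured by Bachoc, Couvreur and Zémor [1] and proved by Couvreur and Zémor [3].

Freiman [4] also showed that, under the same hypothesis, $A+A$ *contains* an arithmetic progression of length $2k-1$. Bardaji and Grynkiewicz [2] extended this to distinct summands. Tanısalı and Wessel [7] conjectured the function field analogue, which is the following statement.

**Theorem.** *Let $F\ne K$ be an extension field of $K$. Let $S\subseteq F$ be a subspace of finite dimension $k$ such that $F=K(s^{-1}S)$ for some nonzero $s\in S$, and suppose that*
$$\dim S^2\le 3k-4 .$$
*Then $S^2$ contains a Riemann–Roch space of dimension at least $2k+g-1$, where $g$ is the genus of $F$.*

The main theorem of [7] is this statement under an additional hypothesis: $S$ has codimension $b$ in some Riemann–Roch space, with $2b\le k+2$. To our knowledge, this is the best previous result, and [7] contains its only previous proof.

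### What is new

We prove the Theorem without the additional hypothesis, by a much shorter argument.

As in [7], we study the linear forms that vanish on $S^2$. Each of them is supported on a divisor of degree at most $2b$. This is Lemma 4.4 of [7], obtained there from a calculus of Hasse derivatives and a theorem on secant varieties. We reprove it directly, using the fact that an isotropic subspace of a nondegenerate form has at most half the dimension of the ambient space (Lemma 2).

The main task is to find *one* divisor of degree at most $2b$ that supports all these forms. We enlarge a common part of their supports until it supports them all. The enlargement comes from a general lemma on bilinear maps (Lemma 1). This replaces the adapted bases, the splitting lemmas, the case distinction by weight and the adaptation of Freiman's argument on stable holes in [7, §§4–5]. No result of [7] is assumed.

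The proof of Lemma 1 is a dimension count in the spirit of Hopf's lemma on bilinear maps, and the form in Lemma 2 is the classical one from apolarity. Removing a common part of the supports is also a step in Voisin's study of linear spaces in secant varieties of curves [8].

### Results used

We start, as [7] does, from the $3k-4$ theorem. It is used only to know that $F$ is a function field in one variable and to obtain inequality (2) below.

**The $3k-4$ theorem** [3, Theorem 1]. *Suppose that $1\in S$, $F=K(S)$, $\dim S=k$, and $\dim S^2=2k-1+\gamma$ with $0\le\gamma\le k-3$. Then $F$ has transcendence degree $1$, and $S$ has codimension at most $\gamma-g$ in some Riemann–Roch space.*

Besides basic facts on dimension and constructible sets, we use three textbook results.

**Riemann–Roch** [6, Theorem 1.5.17]. *If $\deg A\ge 2g-1$, then $\ell(A)=\deg A+1-g$.*

**Clifford's theorem** [6, Theorem 1.6.13]. *If $0\le\deg A\le 2g-2$, then $\ell(A)\le 1+\frac12\deg A$.*

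**The determinantal bound** [5, Theorem 14.4(b)]. *On an irreducible variety, consider a map from a vector bundle of rank $p$ to one of rank $q$, given locally by a $q\times p$ matrix of regular functions. The locus where the map is not injective is either empty or of codimension at most $\max(0,\,q-p+1)$.*

## 2. A lemma on bilinear maps

In this section $S$ is an arbitrary finite-dimensional vector space.

**Lemma 1.** *Let $\Psi\times S\to\Sigma$, $(\psi,s)\mapsto\psi\cdot s$, be a bilinear map of finite-dimensional $K$-vector spaces, with $\Psi\neq0$. Call the subspaces*
$$T_\psi=\{s\in S:\psi\cdot s=0\}\qquad(\psi\in\Psi)$$
*kernels. Let $n\ge2$ be an integer, and assume that:*

* *(a) every kernel has dimension at least $n$;*
* *(b) $\dim\Sigma-\dim\Psi\le n-3$;*
* *(c) each nonzero $s\in S$ lies in only finitely many distinct kernels.*

*Then there is a nonzero $\chi\in\Psi$ such that $T_\chi\cap T_\psi\ne0$ for all $\psi\in\Psi$.*

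*Proof.* We first show that a kernel $T_\varphi$ that is minimal for inclusion meets only finitely many kernels nontrivially. Suppose that $0\ne s\in T_\varphi\cap T_\psi$. All the kernels $T_{\psi+c\varphi}$ with $c\in K$ contain $s$. By (c), two different values of $c$ give the same kernel, and this kernel must equal $T_\varphi\cap T_\psi$. Minimality gives $T_\varphi\subseteq T_\psi$. By (c) again, only finitely many kernels contain $T_\varphi$.

Now let $\Delta=\bigcup_{\psi\ne0}T_\psi$. This is the locus of those $s\in S$ for which the map $\Psi\to\Sigma$, $\psi\mapsto\psi\cdot s$, is not injective. It contains $0$, so the determinantal bound and (b) give
$$\dim\Delta\ge\dim S-n+2 .$$

The nonzero $\psi$ for which $T_\psi$ has a given codimension $\rho$ form a locally closed set. On this set, $\psi\mapsto T_\psi$ is a morphism to a Grassmannian. Its image is constructible, hence a finite union of irreducible locally closed subvarieties $Y$. The union of the subspaces $T\in Y$ has dimension at most $\dim Y+\dim S-\rho$. Finitely many such unions cover $\Delta$, so for some $\rho$ and some $Y$ we have
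$$\dim Y\ge\rho-n+2. \tag{1}$$

Choose $\chi\ne0$ with $T_\chi\in Y$, and a minimal kernel $T_\varphi\subseteq T_\chi$. Consider the natural maps
$$T_\varphi\longrightarrow S/T\qquad(T\in Y).$$
Such a map fails to be injective exactly when $T\cap T_\varphi\ne0$. This happens for $T=T_\chi$, and by the first paragraph it happens for only finitely many $T\in Y$. The determinantal bound and (a) therefore give
$$\dim Y\le\max(0,\rho-n+1).$$
Together with (1), this forces $\rho\le n-2$. Thus $T_\chi$ has codimension less than $n$, and by (a) it meets every kernel nontrivially. $\square$

## 3. Supports of linear forms

From now on $S$ is as in the Theorem. Multiplying a Riemann–Roch space by a nonzero function gives another one, so we may replace $S$ by $s^{-1}S$ and assume $1\in S$.

The $3k-4$ theorem applies, because $\dim S^2\ge2k-1$. Indeed, multiplication by $s\in S$ is an injective map $S\to S^2$ except at $s=0$, so the determinantal bound gives $k\le\dim S^2-k+1$.

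Let $D\ge0$ be the least divisor with $S\subseteq L(D)$, and put
$$N=\deg D,\qquad b=\ell(D)-k,\qquad n=k-b .$$
The $3k-4$ theorem gives
$$b+g\le k-3. \tag{2}$$
In particular $n\ge3$ and $\ell(D)>g$. Clifford's theorem then forces $N\ge 2g-1$. Riemann–Roch and (2) give
$$N=k+b+g-1,\qquad 2b+2g+2\le N\le 2k-4. \tag{3}$$

Let $\Phi$ be the space of linear forms on $L(2D)$ that vanish on $S^2$. Since $\ell(2D)=2k+2b+g-1$ and $\dim S^2\le 3k-4$, we have
$$\dim\Phi\ge b-n+3. \tag{4}$$

For nonzero $s\in S$, let $Z_s=D+(s)$. This is an effective divisor of degree $N$, and for every divisor $B$,
$$s\,L(D-B)=L(2D-B-Z_s). \tag{5}$$
By the minimality of $D$, the subspace $S\cap L(D-P)$ is proper in $S$ for every place $P$. Since $K$ is infinite, we can therefore choose $s$ so that $Z_s$ avoids any given finite set of places.

Say that an effective divisor $E$ **supports** $\psi\in\Phi$ if $\psi$ vanishes on $L(2D-E)$. Any larger divisor then supports $\psi$ too. The forms supported by $E$ make up a subspace $\Phi_E\subseteq\Phi$, and $\Phi_0=0$.

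Write $\wedge$ and $\vee$ for the coefficientwise minimum and maximum of divisors. Then
$$\Phi_E\cap\Phi_{E'}=\Phi_{E\wedge E'}\qquad\text{whenever }\deg(E\vee E')\le N+2b. \tag{6}$$
To see this, note that $L(2D-E)\cap L(2D-E')=L(2D-(E\vee E'))$. By (3), all these divisors have degree at least $N-2b\ge 2g-1$. Counting dimensions by Riemann–Roch gives
$$L(2D-E)+L(2D-E')=L(2D-(E\wedge E')),$$
which implies (6).

**Lemma 2.** *Every $\psi\in\Phi$ is supported by a divisor of degree at most $2b$.*

*Proof.* Assume $\psi\neq0$. For $s\in S$, the form $f\mapsto\psi(sf)$ on $L(D)$ vanishes on $S$. This defines a linear map $S\to(L(D)/S)^*$. Since $k>b$, its kernel contains some $s\neq0$. By (5), $Z_s$ supports $\psi$. Let $E\le Z_s$ be a minimal divisor supporting $\psi$, and put $e=\deg E\le N$.

Consider the $e$-dimensional algebra
$$R=\prod_{P:\,v_P(E)>0}\mathcal O_P/P^{\,v_P(E)} .$$
Choose $u\in S$ with $Z_u$ disjoint from $E$. The maps
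$$L(D)\to R,\quad f\mapsto f/u,\qquad\qquad L(2D)\to R,\quad f\mapsto f/u^2$$
have kernels $L(D-E)$ and $L(2D-E)$. Hence $\psi(f)=\lambda(f/u^2)$ for some linear form $\lambda$ on $R$.

The bilinear form $(x,y)\mapsto\lambda(xy)$ on $R$ is nondegenerate. Indeed, its radical is an ideal, so it equals $\prod P^{\,v_P(E')}/P^{\,v_P(E)}$ for some $0\le E'\le E$. Since $\lambda$ vanishes on the radical, $E'$ supports $\psi$. Minimality gives $E'=E$, so the radical is zero.

Since $\psi(S^2)=0$, the image of $S$ in $R$ is orthogonal to itself. It therefore has dimension at most $e/2$. Using $N\le 2k-4$, we obtain
$$\ell(D-E)\ \ge\ k-\frac e2\ >\ 1+\frac{N-e}{2}.$$
As $N-e\ge0$, Clifford's theorem forces $N-e\ge2g-1$. Riemann–Roch now gives
$$k+b-e=\ell(D-E)\ge k-\frac e2,$$
so $e\le2b$. $\square$

## 4. Proof of the Theorem

Call an effective divisor $B$ **admissible** if every $\psi\in\Phi$ is supported by some divisor $E\ge B$ with $\deg E\le2b$. Admissible divisors have degree at most $2b$, and $0$ is admissible by Lemma 2. Fix an admissible $B$ of largest degree.

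It suffices to prove that $\Phi_B=\Phi$. For then every form vanishing on $S^2$ vanishes on $L(2D-B)$, so
$$L(2D-B)\subseteq S^2,\qquad \ell(2D-B)\ge\ell(2D)-2b=2k+g-1 .$$
Suppose instead that $\Psi=\Phi/\Phi_B$ is nonzero. We will construct a larger admissible divisor.

**Step 1: least supports above $B$.** For each $\psi\in\Phi$, choose a supporting divisor $E_\psi\ge B$ of least degree. Then $\deg E_\psi\le2b$. For every divisor $G\ge B$ with $\deg(G-B)\le N$, we claim that
$$G\text{ supports }\psi\iff G\ge E_\psi . \tag{7}$$
The implication from right to left is clear. Conversely, suppose that $G$ supports $\psi$. Since $G\vee E_\psi\le (G-B)+E_\psi$, we have $\deg(G\vee E_\psi)\le N+2b$. By (6), the divisor $G\wedge E_\psi\ge B$ supports $\psi$. It must therefore equal $E_\psi$, which proves (7).

**Step 2: applying Lemma 1.** Put $W=L(D-B)$ and $\Sigma=(W/(W\cap S))^*$. Define a bilinear map $\Psi\times S\to\Sigma$ by
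$$(\psi\cdot s)(w)=\psi(sw)\qquad(\psi\in\Phi,\ s\in S,\ w\in W).$$
It is well defined because $sW\subseteq L(2D-B)$ and $s(W\cap S)\subseteq S^2$. Write $T_\psi$ for the kernel attached to the class of $\psi$. By (5) and (7), for nonzero $s\in S$,
$$s\in T_\psi\iff B+Z_s\text{ supports }\psi\iff E_\psi\le B+Z_s. \tag{8}$$
We check the three hypotheses of Lemma 1.

(a) We have $\dim\Sigma=\dim\big((S+W)/S\big)\le b$, so $\dim T_\psi\ge k-b=n$.

(b) Choose $u\in S$ with $Z_u$ disjoint from $B$. Sending $\psi$ to the form $f\mapsto\psi(uf)$ defines a linear map
$$\Phi_B\longrightarrow\big(L(D)/(S+W)\big)^* .$$
By (5) and (6), its kernel is $\Phi_B\cap\Phi_{Z_u}=\Phi_0=0$. Hence $\dim\Phi_B\le b-\dim\Sigma$. By (4),
$$\dim\Sigma-\dim\Psi=\dim\Sigma+\dim\Phi_B-\dim\Phi\le b-\dim\Phi\le n-3 .$$

(c) By (8), $T_\psi$ is determined by $E_\psi$. If $T_\psi$ contains a given $s\neq0$, then $E_\psi$ is one of the finitely many effective divisors below $B+Z_s$.

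Lemma 1 now gives $\chi\in\Phi\setminus\Phi_B$ such that $T_\chi\cap T_\psi\ne0$ for every $\psi\in\Phi$.

**Step 3: $E_\chi$ is admissible.** Let $\psi\in\Phi$, and choose a nonzero $s\in T_\chi\cap T_\psi$. For every $c\in K$ we have $s\in T_{\psi+c\chi}$, so $E_{\psi+c\chi}\le B+Z_s$ by (8). Since $K$ is infinite, two different values of $c$ give the same divisor $E=E_{\psi+c\chi}$. This divisor supports both $\psi$ and $\chi$. It satisfies $E\ge B$ and $\deg E\le2b\le N$, so (7) gives $E\ge E_\chi$.

Thus every $\psi\in\Phi$ is supported by a divisor $E\ge E_\chi$ of degree at most $2b$, which means that $E_\chi$ is admissible. But $\chi\notin\Phi_B$, so $\deg E_\chi>\deg B$. This contradicts the choice of $B$ and proves the Theorem. $\blacksquare$

## 5. Sharpness

The dimension $2k+g-1$ cannot be increased. If $S=L(D)$ with $\deg D\ge 2g+2$, then $\dim S^2\le\ell(2D)=2k+g-1\le 3k-4$.

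The hypothesis $3k-4$ cannot be relaxed either. For $m\geq2$, let $S\subset K(x)$ be spanned by the monomials $x^a$ with $a\in[0,m-1]\cup[2m,3m-1]$. Then $k=2m$, and $S^2$ is spanned by the $3k-3$ monomials with exponents in
$$[0,2m-2]\cup[2m,4m-2]\cup[4m,6m-2].$$
A Riemann–Roch space of dimension $d$ in $K(x)$ has the form $h\cdot\langle 1,x,\dots,x^{d-1}\rangle$, so it contains elements of $d$ consecutive degrees. Hence every Riemann–Roch space inside $S^2$ has dimension at most $2m-1=k-1$.
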